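\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\intr}{int}
\newcommand{\wt}{\widetilde}
\newcommand{\D}{\mathbb{D}^{2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{Ends of Universal Covers and Homotopic Homeomorphisms of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from the Epstein-Baer theorems on curves, J.~Cantwell and L.~Conlon used hyperbolic geometry to prove a strong form of the theorem that homotopic homeomorphisms of surfaces are isotopic. It allows noncompact boundary components and homotopies that are not proper. We give a short topological proof of their full result from the same two theorems on curves. The ends of the universal cover take the place of the circle at infinity, and the isotopy is built one triangle at a time.
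\end{abstract}

\maketitle

\section{Introduction}

R.~Baer~\cite{baer} showed that homotopic homeomorphisms of closed orientable surfaces are isotopic. D.~B.~A.~Epstein~\cite{ep} treated general surfaces by means of two theorems, one on homotopic circles and one on homotopic arcs. When some boundary component is noncompact, he needs the homotopy to be proper and to preserve the boundary. J.~Cantwell and L.~Conlon~\cite[Theorem~5.6]{cc} removed properness and showed that, outside a list of $13$ surfaces, any failure is due to simply connected ends. Their theorem is the one quoted in later work on surfaces of infinite type, such as~\cite{hmv}.

The proof in~\cite{cc} also starts from Epstein's two theorems. It constructs hyperbolic metrics without half planes, shows that the fixed points of deck transformations are dense in the ideal boundary, and extends lifted homeomorphisms continuously to the circle at infinity. An isotopy is then assembled along an exhaustion.

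We prove the same theorem (Theorem~\ref{main}) without these geometric steps, using two observations. First, the universal cover of a surface with boundary becomes a closed disk when its \emph{ends} are added. Every homeomorphism extends to this disk automatically, and one that commutes with the deck group fixes every end except possibly those lying over simply connected ends. Second, if a lift of a homeomorphism is the identity on the boundary of the universal cover, this property survives straightening an arc and cutting along it. One can therefore cut off the triangles of a triangulation in succession. On a surface without boundary, a single circle starts the process.

We keep several ideas from~\cite{cc}: the lift commuting with the deck group, its adjustment in a collar, and the analysis of the gaps of a limit set. Cutting along arcs and finishing with Alexander's trick is classical~\cite{ep,cc,fm}. No result of~\cite{cc} is assumed. Besides Epstein's two theorems, we use only standard facts about surfaces: triangulations, collars, the Schoenflies theorem, Alexander's trick and the classification of surfaces of finite type. Recall also that the fundamental group is free if the surface is noncompact or has boundary, and is torsion free unless the surface is the projective plane.

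Throughout, $L$ is a connected, second countable surface, not necessarily compact or orientable, with universal cover $\wt L$ and deck group $G$. An end of $L$ is \emph{simply connected} if it has a simply connected neighborhood.

\begin{definition}\label{exc}
There are nine surfaces with cyclic fundamental group and compact (possibly empty) boundary: the sphere, the projective plane, the open and closed disks, the open, half open and closed annuli, and the open and closed M\"obius bands. These nine, together with the torus, the Klein bottle, the half plane $\R\times[0,\infty)$ and the strip $\R\times[0,1]$, will be called \emph{exceptional}.
\end{definition}

The theorem in~\cite{cc} is stated for ``standard'' surfaces. We check in Section~\ref{sec13} that none of these is exceptional.

\begin{definition}
A lift $f:\wt L\to\wt L$ of a homeomorphism $h$ of $L$ is \emph{equivariant} if it commutes with every element of $G$.
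\end{definition}

A homotopy from the identity to $h$ has a unique lift starting at the identity. By uniqueness this lift commutes with $G$, so it ends at an equivariant lift of $h$.

\section{Limit Points and the Ends of the Universal Cover}\label{secends}

In this section $\partial L\ne\emptyset$. A \emph{cap} is the smaller of the two closed regions into which a chord divides the closed unit disk $\D$. The first lemma is a well known case of the classification in~\cite{bm}, and has a direct proof.

\begin{lemma}\label{disk}
There is a closed, totally disconnected set $E\subset S^{1}$ such that $\wt L\cong\D\sm E$. Every homeomorphism of $\D\sm E$ extends uniquely to $\D$.
\end{lemma}

\begin{proof}
If $\wt L$ is compact, it is a disk and $E=\emptyset$. Otherwise, exhaust $\wt L$ by compact connected subsurfaces $K_{1}\subset K_{2}\subset\cdots$, each meeting $\partial\wt L$ and missing the frontier of the next. Choose them so that the frontier of $K_{n}$ is a properly imbedded $1$-manifold and no component of $\wt L\sm K_{n}$ has compact closure. A circle in this frontier would bound a disk in $\intr\wt L$. That disk cannot contain $K_{n}$, which meets $\partial\wt L$, so it would be the closure of a complementary component. Hence the frontier consists of arcs. By van Kampen's theorem each arc separates and $K_{n}$ is a disk. Thus $K_{n+1}$ is obtained by attaching a disk along each frontier arc of $K_{n}$.

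Imbed $K_{1}$ in $\D$ as the closure of the complement of finitely many disjoint caps, the frontier arcs going to the chords. Inductively, send the disk attached along a chord to the cap of that chord, with one smaller cap cut away for each new frontier arc. Give the caps of stage $n$ diameter less than $1/n$. The result is a homeomorphism of $\wt L$ onto $\D\sm E$, where $E$ is the set of points lying in a cap of every stage. The nested sequences of caps are precisely the ends of $\wt L$, so $\D$ is the Freudenthal compactification~\cite{fr}, to which all homeomorphisms extend.
\end{proof}

We identify $\wt L$ with $\D\sm E$ and use the same letter for a homeomorphism and its extension. The components of $\partial\wt L$ are those of $S^{1}\sm E$. Each $e\in E$ has arbitrarily small cap neighborhoods whose chords lie in $\wt L$.

\begin{lemma}\label{few}
If $E$ has at most two points, then $L$ is exceptional. If $E$ has exactly two points and $G\neq1$, then $L$ is the closed annulus or the closed M\"obius band.
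\end{lemma}

\begin{proof}
Here $\wt L$ is a disk, a half plane or a strip, so we may assume $G\ne1$. The free group $G$ permutes at most two boundary lines. The stabilizer of each is cyclic and has index at most two, so $G\cong\mathbb Z$ and $\partial L$ is compact. Thus $L$ is the closed annulus, the closed M\"obius band or the half open annulus. In the last case $E$ is one point.
\end{proof}

The next argument is the basic one in the theory of ends of groups~\cite{fr,hopf}.

\begin{lemma}\label{conv}
Let $g_{n}\in G$ be distinct and suppose that $g_{n}x\to e\in\D$ for one point $x\in\wt L$. Then $e\in E$, and $g_{n}y\to e$ uniformly for $y$ in any compact subset of $\wt L$.
\end{lemma}

\begin{proof}
Orbits do not accumulate in $\wt L$, so $e\in E$. Let $C\subset\wt L$ be compact and connected, with $x\in C$, and let $U$ be a cap neighborhood of $e$ with chord in $\wt L$. Only finitely many translates of $C$ meet the chord. For large $n$, the connected set $g_{n}C$ meets $U$ and misses the chord, so it lies in $U$.
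\end{proof}

The points $e$ arising in this way form the \emph{limit set} $\Lambda\subset E$. It is the set of accumulation points of any one orbit in $\wt L$. Hence it is closed and is preserved by every lift of a homeomorphism of $L$.

\begin{corollary}\label{fix}
An equivariant lift $f$ fixes $\Lambda$ pointwise.
\end{corollary}

\begin{proof}
If $g_{n}x\to e$, then $f(e)=\lim f(g_{n}x)=\lim g_{n}f(x)=e$.
\end{proof}

\begin{proposition}\label{fill}
The group $G$ acts freely and properly discontinuously on $\D\sm\Lambda$. Consequently $L^{+}=(\D\sm\Lambda)/G$ is a surface, and $L=L^{+}\sm Z$, where $Z=(E\sm\Lambda)/G$ is a closed, totally disconnected subset of $\partial L^{+}$. The points of $Z$ define distinct simply connected ends of $L$.
\end{proposition}

\begin{proof}
Each point of $\D\sm\Lambda$ has a small compact neighborhood in $\D\sm\Lambda$ whose frontier lies in $\wt L$. Let $U$ and $V$ be two such neighborhoods. By Lemma~\ref{conv}, only finitely many translates of the frontier of either one meet the other. So, for all but finitely many $g$, the proper subset $gU\cap V$ of $\D$ has empty frontier and is therefore empty. Thus the action is properly discontinuous. It is free because $G$ is torsion free. Finally, small caps about a point of $E\sm\Lambda$ imbed in $L^{+}$. With $Z$ removed, their images are a basis of simply connected neighborhoods of an end of $L$.
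\end{proof}

\begin{remark}
The proposition is modeled on the action of a Fuchsian group on its ordinary set. Simply connected ends, and the operation of filling them in, appear in~\cite{di} under the name ``degenerate ends''.
\end{remark}

\section{The Isotopy Criterion}

The following is a metric free counterpart of~\cite[Theorem~4.1]{cc}.

\begin{theorem}\label{crit}
Let $L$ be nonexceptional and $h:L\to L$ a homeomorphism. If $h$ has an equivariant lift carrying each component of $\partial\wt L$ to itself, then $h$ is isotopic to the identity.
\end{theorem}

We use Theorems~2.1 and~3.1 of~\cite{ep}, which hold in the topological category by the Appendix to that paper. In both, $S$ is an arbitrary surface.

\begin{theorem}[Epstein-Baer]\label{circles}
If $\alpha,\beta:S^{1}\to\intr S$ are freely homotopic, $2$-sided imbeddings which are not nullhomotopic, then $\varphi\circ\beta=\alpha$ for some homeomorphism $\varphi$ of $S$ isotopic to the identity.
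\end{theorem}

\begin{theorem}[Epstein]\label{arcs}
If $\alpha,\beta:[0,1]\to S$ are properly imbedded arcs which are homotopic with endpoints fixed, then $\varphi\circ\beta=\alpha$ for some homeomorphism $\varphi$ of $S$ isotopic to the identity by an isotopy fixing $\partial S$ pointwise.
\end{theorem}

\subsection{Anchored homeomorphisms}

\begin{definition}
A homeomorphism of a connected surface $S$ with $\partial S\neq\emptyset$ is \emph{anchored} if some lift to $\wt S$ is the identity on $\partial\wt S$. A homeomorphism of a disconnected surface is anchored if it preserves each component and is anchored on each.
\end{definition}

An isotopy fixing $\partial S$ pointwise preserves this property, as one sees by lifting it.

\begin{lemma}\label{cut}
Let $h$ be a homeomorphism of a connected surface $S$. Let $\sigma\subset S$ be a properly imbedded arc, or a $2$-sided circle in $\intr S$ which lifts to more than one line in $\wt S$. If a lift $f$ of $h$ is the identity on the preimage of $\partial S\cup\sigma$, then $h$ induces an anchored homeomorphism of $S$ cut along $\sigma$.
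\end{lemma}

\begin{proof}
Each lift of $\sigma$ separates $\wt S$. Since $f$ fixes that lift and also some point off it, $f$ preserves both sides. So $f$ preserves each of the pieces into which the lifts of $\sigma$ cut $\wt S$. These pieces are simply connected by van Kampen's theorem. They are therefore the universal covers of the components of the cut surface, and $f$ is the identity on their boundaries.
\end{proof}

\begin{proposition}\label{anch}
An anchored homeomorphism $h$ of $S$ is isotopic to the identity by an isotopy fixing $\partial S$ pointwise.
\end{proposition}

\begin{proof}
We may assume that $S$ is connected. Let $f$ be a lift which is the identity on $\partial\wt S$, and let $\tau$ be a properly imbedded arc. A lift of $\tau$ and its image under $f$ have the same endpoints, so $h\circ\tau$ is homotopic to $\tau$ with endpoints fixed. By Theorem~\ref{arcs}, an isotopy fixing $\partial S$ makes $h$ the identity on $\tau$. The resulting lift still fixes the endpoints of every lift of $\tau$, hence fixes these lifts pointwise. By Lemma~\ref{cut}, $h$ now induces an anchored homeomorphism of the cut surface. Call this operation \emph{cutting along $\tau$}.

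Triangulate $S$ and list the triangles $T_{1},T_{2},\dots$ so that each has an edge in $\partial S$ or in an earlier triangle. For instance, order them by distance in the dual graph from one triangle with an edge in $\partial S$. Let $\Gamma_{n}=\partial S\cup\partial T_{1}\cup\dots\cup\partial T_{n}$, and let $S_{n}$ be $S$ cut along $\Gamma_{n}$. That is, $S_{n}$ is obtained by gluing the triangles only along edges not in $\Gamma_{n}$. Suppose that $h$ has been isotoped so that it is the identity on $T_{1}\cup\dots\cup T_{n}$ and induces an anchored homeomorphism of $S_{n}$. For $n=0$ this is the hypothesis.

The triangle $T_{n+1}$ has an edge in $\partial S_{n}$. If the opposite vertex is interior to $S_{n}$, the other two edges form one properly imbedded arc. Otherwise each of them is a properly imbedded arc or lies in $\partial S_{n}$. So, after cutting along at most two arcs, we have an anchored homeomorphism of $S_{n+1}$. One component of $S_{n+1}$ is $T_{n+1}$, and Alexander's trick makes the homeomorphism the identity there. All these isotopies fix the boundaries of the cut surfaces. They descend to an isotopy of $h$ which is stationary on $\partial S\cup T_{1}\cup\dots\cup T_{n}$, completing the inductive step.

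If $S$ is compact, the process stops at the identity. Otherwise, run the $n$th step during the time interval $[1-\frac1n,1-\frac1{n+1}]$ and take the identity at time $1$. A compact set meets only finitely many triangles, so on it the homeomorphisms equal the identity at all times near $1$. The isotopy is thus continuous at time $1$.
\end{proof}

\subsection{The proof of Theorem~\ref{crit}}

We need one more elementary adjustment.

\begin{lemma}\label{collar}
Let $\Gamma$ be $\partial L$ or a $2$-sided circle in $\intr L$, and suppose that its preimage $\wt\Gamma$ consists of lines. If an equivariant lift $f$ of $h$ preserves each of these lines and its orientation, then $h$ is isotopic to a homeomorphism having a lift which is the identity on $\wt\Gamma$.
\end{lemma}

\begin{proof}
Choose one line over each component of $\Gamma$. Identify it with $\R$ so that its stabilizer is trivial or is the group of integer translations. The increasing homeomorphisms $s\mapsto(1-t)s+tf^{-1}(s)$, $0\le t\le1$, commute with the stabilizer, so they define an isotopy of $\Gamma$. Extend it over a closed collar to an isotopy $\varphi_{t}$ of $L$ starting at the identity, and lift this to $\wt\varphi_{t}$ starting at the identity. Then $\wt\varphi_{1}\circ f$ is an equivariant lift of $\varphi_{1}\circ h$. It is the identity on the chosen lines, hence on their translates.
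\end{proof}

\begin{proof}[Proof of \emph{Theorem~\ref{crit}}]
Let $f$ be the given lift. Suppose first that $\partial L\ne\emptyset$. By Lemma~\ref{few}, $E$ has at least three points, so $S^{1}\sm E$ has at least three components. Since $f$ preserves each of them, it preserves the orientation of $S^{1}$, hence of each component. Now apply Lemma~\ref{collar} and Proposition~\ref{anch}.

Suppose that $\partial L=\emptyset$. Then $G$ is torsion free and not cyclic. Choose a $2$-sided circle $\alpha$ bounding neither a disk nor a M\"obius band. If $L$ is closed, it has a torus summand, and we take a nonseparating circle there. If $L$ is open, $G$ is free of rank at least two. We then take a boundary circle of a compact connected subsurface whose fundamental group has noncyclic image in $G$ and which has no relatively compact complementary component.

The circle $\alpha$ is not nullhomotopic and, by equivariance, $h\circ\alpha$ is freely homotopic to $\alpha$. By Theorem~\ref{circles} we may assume that $h\circ\alpha=\alpha$. Lifting the isotopy, we still have an equivariant lift $f$. Let $a$ be a line over $\alpha$ and let $g$ generate its stabilizer. Then $f(a)$ is also a $g$-invariant line over $\alpha$.

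We claim that $f(a)=a$. Suppose not. Cut $\wt L$ along the lifts of $\alpha$, and let $P$ be the piece adjacent to $a$ on the side of $f(a)$. Let $b\neq a$ be the boundary line of $P$ which equals $f(a)$ or separates $f(a)$ from $a$. Since $g$ preserves $a$ and $f(a)$, it preserves $P$ and $b$. Now $P$ is the universal cover of a component $L'$ of $L$ cut along $\alpha$, so Section~\ref{secends} applies to it. As $n\to\pm\infty$, the iterates $g^{n}$ carry points of $a$ toward the endpoints of $a$, and likewise for $b$. By Lemma~\ref{conv}, $a$ and $b$ have the same endpoints. Two distinct arcs with the same endpoints fill the circle except for those points, so $P$ has exactly two ends. By Lemma~\ref{few}, $L'$ is a closed annulus or a closed M\"obius band. In the first case $L$ is a torus or a Klein bottle, and in the second $\alpha$ bounds a M\"obius band. Both are excluded, and the claim follows.

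Since $f|a$ commutes with the translation $g$, it preserves orientation. By equivariance, $f$ preserves every line over $\alpha$ and its orientation. There is more than one such line because $G$ is not cyclic. By Lemmas~\ref{collar} and~\ref{cut}, after an isotopy $h$ induces an anchored homeomorphism of $L$ cut along $\alpha$. The isotopy given by Proposition~\ref{anch} fixes the boundary, so it descends to $L$.
\end{proof}

\section{From Homotopy to Isotopy}

We can now prove the theorem of Cantwell and Conlon~\cite[Theorem~5.6]{cc}.

\begin{theorem}\label{main}
Let $L$ be a nonexceptional surface and let $h:L\to L$ be a homeomorphism homotopic to the identity. Then $h$ is isotopic to the identity in each of the following cases:
\begin{enumerate}
\item[$(1)$] no end of $L$ is simply connected;
\item[$(2)$] the homotopy is through maps carrying $\partial L$ into itself;
\item[$(3)$] $h$ fixes every simply connected end, and $L$ is not a connected sum $N\#Q$ in which $Q$ is a noncompact, simply connected surface other than the open disk and $N$ is a surface other than the sphere, the closed disk and the open disk.
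\end{enumerate}
\end{theorem}

\begin{proof}
Lifting the homotopy gives an equivariant lift $f$ of $h$. If $\partial L=\emptyset$, Theorem~\ref{crit} applies at once. It also applies in case~(2), since the lifted homotopy keeps each component of $\partial\wt L$ within itself.

In the remaining cases it is enough to find an equivariant lift fixing $E$ pointwise. Indeed, $E$ has at least three points (Lemma~\ref{few}), so such a lift preserves the orientation of $S^{1}$ and hence each component of $S^{1}\sm E$. By Corollary~\ref{fix}, only the points of $E\sm\Lambda$ are in question. In case~(1) there are none, by Proposition~\ref{fill}.

Assume~(3). The lift $f$ descends to an extension of $h$ to $L^{+}$, and this extension fixes $Z$ pointwise. There are two possibilities.

Suppose that $Z$ meets no circle in $\partial L^{+}$. Let $e\in E\sm\Lambda$ and let $J$ be the component of $S^{1}\sm\Lambda$ containing $e$. Then $J$ covers a line in $\partial L^{+}$, so it projects injectively. Since $f$ fixes $\Lambda$ and at most two components of $S^{1}\sm\Lambda$ have the same endpoints, $f^{2}(J)=J$. Now $f(e)=ge$ for some $g\in G$, so $f^{2}(e)=g^{2}e$ lies in $J$ and has the same projection as $e$. Hence $g^{2}e=e$. The action is free and $G$ is torsion free, so $g=1$ and $f(e)=e$.

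Suppose that $Z$ meets a circle $c\subset\partial L^{+}$. The inner boundary of a collar of $c$ exhibits $L$ as $N\#Q$. Here $Q$ is a closed disk with a copy of $Z\cap c$ removed from its boundary, and $N$ is obtained from $L^{+}\sm(Z\sm c)$ by attaching a disk along $c$. By~(3), $N$ is the sphere, the closed disk or the open disk. In particular $\partial N$ is compact, which forces $Z\subset c$. Thus $L^{+}$ is $N$ with an open disk removed, and $G=\pi_{1}(L^{+})$ is cyclic. If $G=1$, then $E=Z$ is fixed by $f$. Otherwise the preimage of $c$ consists of lines and, $G$ being abelian, every lift of $h$ is equivariant. Choose one which fixes a point $e\in E\sm\Lambda$. It fixes the orbit $Ge$, so it preserves each of the open intervals into which $Ge$ divides the preimage of $c$. These intervals project injectively and $Z$ is fixed, so this lift fixes all of $E\sm\Lambda$.
\end{proof}

\begin{corollary}
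Let $h_{0},h_{1}$ be homotopic homeomorphisms of a nonexceptional surface $L$. They are isotopic if $(1)$ or $(2)$ holds, or if they agree on the simply connected ends and $L$ is not one of the connected sums in $(3)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to $h_{1}^{-1}\circ h_{0}$.
\end{proof}

\begin{remark}
The last paragraph of the proof of Theorem~\ref{main} is equally valid when $N$ is the projective plane. This surface can therefore be added to the three named in~(3), which slightly improves the statement in~\cite{cc}.
\end{remark}

\section{The Exceptional Surfaces}\label{sec13}

A surface is \emph{standard} in the sense of~\cite{cc} if it has a complete hyperbolic metric with geodesic boundary and no isometrically imbedded hyperbolic half plane. The following easy observation, also made there, shows that Theorem~\ref{main} covers all standard surfaces. It is our only use of geometry.

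\begin{lemma}
No exceptional surface is standard.
\end{lemma}

\begin{proof}
The seven compact ones have nonnegative Euler characteristic and are ruled out by the Gauss-Bonnet theorem. Give one of the other six a complete hyperbolic metric with geodesic boundary. Its universal cover is a convex region of the hyperbolic plane bounded by at most two geodesics, so the closure of this region contains an open arc at infinity. The deck group is trivial or infinite cyclic, so it has at most two limit points. A sufficiently small half plane about any other point of the arc lies in the region and is disjoint from its translates. It therefore imbeds in the surface.
\end{proof}

\end{document}
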